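# Paramagnetic electric dipole moments from leptoquark couplings to heavy flavors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electric dipole moments (EDMs) that paramagnetic molecules acquire from leptoquarks coupled to muons and taus, but not to electrons. A heavy-lepton loop turns the CP-odd scalar interaction with quarks into an electron–nucleon interaction, with a strength inversely proportional to the lepton mass. We compute this effect at two loops and include the leading Coulomb logarithms. For couplings to the tau and the top quark we obtain the leading logarithms of the three-loop electron EDM. They contain a $Z$-exchange term comparable and opposite to the light-by-light term used in indirect tau-EDM limits. For a mass of 1 TeV and no Higgs-portal coupling, the HfF$^+$ measurement limits the CP-odd muon–charm and tau–top couplings of $R_2$ and $S_1$ to 0.5–0.7. This is six to eight times stronger than what the indirect lepton-EDM bounds imply. We also constrain the scalar operators generated by vector leptoquarks, up to scales of about 20 TeV.

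## 1 Introduction

Leptoquarks couple a quark to a lepton and occur in many extensions of the Standard Model (SM) [1]. Those that interact with both fermion chiralities carry flavor-diagonal CP-violating phases, which searches for electric dipole moments (EDMs) can test.

Dekens, de Vries, Jung and Vos [2] constrained all such phases for the scalars $R_2$ and $S_1$. Their limits on the lepton–quark couplings are strong when a first-generation fermion is involved, and much weaker otherwise. With hadronic uncertainties included, the dimensionless muon–charm and tau–top couplings could be as large as 60 and 300 at a mass of 1 TeV. Paramagnetic systems constrained only the electron couplings in that analysis.

The measurements on HfF$^+$ [3] and on the muon [4] have since improved. Flambaum, Pospelov, Ritz and Stadnik showed that two-photon exchange makes paramagnetic molecules sensitive to CP violation inside the nucleus [5]. Ema, Gao and Pospelov used this idea to bound the muon and charm EDMs [6,7], and corrected the three-loop relation between heavy-lepton EDMs and the electron EDM [8]. Effective-theory analyses of four-fermion operators can be found in Refs. [9–11], and one of tau dipoles in Ref. [12]. The indirect lepton-EDM bounds reduce the two limits above to between 3 and 6.

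In this work we show that the lepton EDM is not the main source of the molecular signal for either coupling. The scalar four-fermion operator dominates.

- For muon–charm couplings it gives the muon mass a phase inside nuclear matter, and two-photon exchange passes this phase to the electron.
- For tau–top couplings it acts through Higgs exchange, in competition with other three-loop terms. One of these is a double logarithm from the tau EDM and $Z$ exchange.

To our knowledge, neither the first mechanism nor the $Z$-exchange double logarithm has been included in EDM analyses. The Higgs term is assembled from known ingredients, which we identify below.

Section 2 defines the couplings. Section 3 treats the evolution to the tau mass, and Sect. 4 the matching to the molecule. Constraints are derived in Sect. 5, and Sect. 6 contains our conclusions.

## 2 Leptoquark interactions

### 2.1 $R_2$ and $S_1$

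We use the notation of Ref. [2]:

$$
\mathcal L=R_2^I\big(\bar u_Rx_{RL}\epsilon_{IJ}L^J+\bar Q^Ix_{LR}^\dagger e_R\big)+S_1\big(\bar Q^{c,I}y_{LL}\epsilon_{IJ}L^J+\bar u_R^cy_{RR}e_R\big)+{\rm h.c.}\tag{1}
$$

One leptoquark of mass $M$ is present at a time. The CP-odd combinations are

$$
X_{\ell q}=\frac{{\rm Im}(x_{LR}^{\ell q}x_{RL}^{q\ell})}{M^2},\qquad Y_{\ell q}=\frac{{\rm Im}(y_{LL}^{q\ell}y_{RR}^{q\ell*})}{M^2},\tag{2}
$$

and a bar denotes multiplication by $M^2$. For two fermions $a,b$ we write

$$
\mathcal L_{ab}=\frac{\mathcal S_{ab}}2\big[(\bar ai\gamma_5a)(\bar bb)+(\bar aa)(\bar bi\gamma_5b)\big]+\mathcal T_{ab}\,(\bar a\,i\sigma^{\mu\nu}\gamma_5a)(\bar b\sigma_{\mu\nu}b).\tag{3}
$$

Tree-level matching to the SM effective field theory (SM-EFT) at $\mu=M$ gives [2]

$$
\mathcal S_{\ell q}=-{\rm Im}\,C^{(1)}_{lequ}=\tfrac12(X_{\ell q}+Y_{\ell q}),\qquad \mathcal T_{\ell q}=-{\rm Im}\,C^{(3)}_{lequ}=\tfrac18(X_{\ell q}-Y_{\ell q}).\tag{4}
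$$

The Higgs-portal coupling $\lambda$ is defined by $M^2(h)=M_0^2+\lambda(v+h)^2/2$ for the component that couples charged leptons to up-type quarks, with $v=246$ GeV. We assume that a Peccei–Quinn mechanism removes $\bar\theta$.

### 2.2 Vector leptoquarks

Consider the interaction $U_1^\mu(w_L\bar q_L\gamma_\mu\ell_L+w_R\bar q_R\gamma_\mu\ell_R)+{\rm h.c.}$ with $q=d,s,b$. After a Fierz transformation, tree-level exchange gives $C_{ledq}(\bar\ell_L\ell_R)(\bar q_Rq_L)+{\rm h.c.}$, where $C_{ledq}=2w_L^*w_R/M^2$. This contains

$$
W_{\ell q}\,(\bar\ell i\gamma_5\ell)(\bar qq),\qquad W_{\ell q}=\tfrac12{\rm Im}\,C_{ledq}^{\ell\ell qq}.\tag{5}
$$

There is no tensor operator, and the one-loop dipoles depend on the ultraviolet completion [13]. We will constrain Eq. (5) itself.

### 2.3 The observable

We take $D_\mu=\partial_\mu+ieQA_\mu$ with $e>0$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\epsilon^{0123}=1$. For $\mathcal L=-\frac i2d_e\,\bar e\sigma^{\mu\nu}\gamma_5eF_{\mu\nu}+\frac{G_F}{\sqrt2}C_S\,\bar ei\gamma_5e\,\bar NN$, the HfF$^+$ limit at 90% C.L. is [3,11]

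$$
|d^{\rm eq}|<4.1\cdot10^{-30}\,e\,{\rm cm},\qquad d^{\rm eq}=d_e+0.9\cdot10^{-20}\,C_S\;e\,{\rm cm}.\tag{6}
$$

## 3 Matching and evolution to the tau mass

The tau–top couplings induce $d_e$ at three loops, in proportion to

$$
\mathcal N=\frac{e\,m_e\,y_ty_\tau}{(16\pi^2)^3},\qquad y_f=\frac{\sqrt2m_f}{v}.
$$

The large logarithms are $L_t=\ln(M^2/m_t^2)$ and $L_{h,Z}=\ln(m_{h,Z}^2/m_\tau^2)$. At order $1/M^2$ we compute the $L_t^3$ term and the full coefficient of $\ln^2m_\tau$. These include all terms with three logarithms. An $L_t^2\ln m_\tau$ term would need an electron–tau tensor operator above the weak scale, and none exists at dimension six.

### 3.1 Evolution above the electroweak scale

Let $c_{1,3}$ and $c'_{1,3}$ be the $\tau\tau tt$ and $eett$ components of $C_{lequ}^{(1,3)}$. Let $C_{fB}$ and $C_{fW}$ be the Warsaw-basis dipoles, and $\mathcal C_V=C_{\varphi V}+iC_{\varphi\tilde V}$. A dot denotes $16\pi^2\,d/d\ln\mu$.

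The one-loop equations [14] reach the electron dipole in three steps. The first is

$$
\begin{gathered}
\dot C_{\tau B}=10g'y_tc_3,\qquad \dot C_{\tau W}=-6gy_tc_3,\\
\dot C_{tB}=-6g'y_\tau c_3,\qquad \dot C_{tW}=-2gy_\tau c_3,\qquad \dot c_1'=2y_ey_\tau c_1.
\end{gathered}\tag{7}
$$

The other two are familiar from Refs. [12,15]:

$$
\begin{aligned}
\dot{\mathcal C}_B&=2g'(3y_\tau C_{\tau B}-5y_tC_{tB}),\\
\dot{\mathcal C}_W&=-2g(y_\tau C_{\tau W}+3y_tC_{tW}),\\
\dot{\mathcal C}_{WB}&=2g(3y_tC_{tB}-y_\tau C_{\tau B})+2g'(5y_tC_{tW}+3y_\tau C_{\tau W}),\\
\dot c_3'&=\tfrac18(3g^2+5g'^2)c_1'-\tfrac32y_e(gC_{tW}+g'C_{tB}),
\end{aligned}\tag{8}
$$

$$
\dot C_{e\gamma}=16ey_tc_3'+y_e\Big[3e\,\mathcal C_B+e\,\mathcal C_W-\tfrac32\sqrt{g^2+g'^2}\;\mathcal C_{WB}\Big],\tag{9}
$$

where $d_e=-\sqrt2v\,{\rm Im}\,C_{e\gamma}$. Substituting Eq. (7) into Eq. (8) gives

$$
\begin{gathered}
(\ddot{\mathcal C}_B,\ddot{\mathcal C}_W,\ddot{\mathcal C}_{WB})=y_ty_\tau c_3\,(120g'^2,\;24g^2,\;-112gg'),\\
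\ddot c_3'=y_ey_\tau\big[\tfrac14(3g^2+5g'^2)c_1+(3g^2+9g'^2)c_3\big].
\end{gathered}
$$

The third derivative of $C_{e\gamma}$ is therefore $ey_ey_ty_\tau[(240g^2+672g'^2)c_3+(12g^2+20g'^2)c_1]$. Integrating from $M$ to $m_t$ yields

$$
d_e^{\rm UV}=-\frac{\mathcal NL_t^3}{6}\Big[12(5g^2+14g'^2)\,\mathcal T_{\tau t}+(3g^2+5g'^2)\,\mathcal S_{\tau t}\Big].\tag{10}
$$

### 3.2 Matching at the electroweak scale

We need $d_\tau$ and $\mathcal S_{e\tau}$ at one loop.

**The lepton EDM.** In a constant field, a fermion $b$ with $N_b$ colors has $\langle\bar b\sigma_{\mu\nu}b\rangle=\frac{eQ_bN_bm_b}{4\pi^2}\ln(K^2/m_b^2)F_{\mu\nu}$, where $K$ is the cutoff. A tensor operator generated at the scale $K$ thus gives

$$
d_a=-\frac{eQ_bN_bm_b}{2\pi^2}\,\mathcal T_{ab}\,\ln\frac{K^2}{m_b^2}.\tag{11}
$$

Adding the finite matching terms of Ref. [2], with $L_q=\ln(M^2/m_q^2)$,

$$
d_\ell=-\frac{em_q}{8\pi^2}\Big[\big(L_q-\tfrac14\big)X_{\ell q}-\big(L_q-\tfrac74\big)Y_{\ell q}\Big].\tag{12}
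$$

**Higgs exchange.** In a constant Higgs background the top mass is $m=m_t(1+h/v)$. The top–leptoquark loop generates $P(h)\,\bar\tau i\gamma_5\tau$, with

$$
P=-\frac{3\bar{\mathcal S}_{\tau t}\,m}{8\pi^2}\int_0^{\Lambda^2}\!\frac{K^2\,dK^2}{(K^2+m^2)(K^2+M^2)}\simeq-\frac{3\bar{\mathcal S}_{\tau t}\,m}{8\pi^2}\Big[\ln\frac{\Lambda^2}{M^2}-\frac{m^2}{M^2}\ln\frac{M^2}{m^2}\Big].\tag{13}
$$

Here $M$ depends on $h$, while the product of couplings $\bar{\mathcal S}_{\tau t}$ does not. Making the tau mass real subtracts $P(0)(1+h/v)$. The remaining coefficient of $h\,\bar\tau i\gamma_5\tau$ is

$$
m\,\partial_h\frac Pm\bigg|_{h=0}=\frac{3m_t\mathcal S_{\tau t}}{16\pi^2v}\big[4m_t^2(L_t-1)+2\lambda v^2\big].\tag{14}
$$

This is the zero-momentum limit of the vertex studied for Higgs decays in Ref. [16]. Multiplying it by $-m_e/(vm_h^2)$ gives the coefficient of $(\bar\tau i\gamma_5\tau)(\bar ee)$.

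**$Z$ exchange.** A top loop with sources $\phi\,\bar ti\gamma_5t+a_\mu\bar t\gamma^\mu\gamma_5t$ generates $\frac{3L_t}{16\pi^2}(\partial_\mu\phi-2m_ta_\mu)^2$. We set $\phi=\frac12\mathcal S_{\tau t}\bar\tau\tau$ and $a_\mu=\bar e\gamma_\mu\gamma_5e/(4v^2)$. After integration by parts, the cross term is

$$
\frac{3m_em_t\mathcal S_{\tau t}}{16\pi^2v^2}\,L_t\,(\bar\tau\tau)(\bar ei\gamma_5e).
$$

By the Ward identity, the constant accompanying $L_t$ is fixed by the $O(q^2)$ part of the Goldstone–tau vertex in the full theory. Its chirality-flipping numerator is $m_t^2-\not\!k_1\!\not\!k_2$, where $k_{1,2}$ are the top momenta. Terms that cancel a propagator are independent of $q=k_1-k_2$. Between on-shell spinors the rest equals $(1-z)q^2/2$, with $z$ the Feynman parameter of the leptoquark line. Hence $L_t$ is replaced by

$$
\int_0^1dz\,\frac{(1-z)^2M^2}{zM^2+(1-z)m_t^2}\simeq L_t-\tfrac32 .
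$$

Only the sum of the Higgs and $Z$ coefficients mixes into the tensor operator. It is

$$
\mathcal S_{e\tau}=-\frac{3m_em_t}{16\pi^2v^2}\,\mathcal A\,\mathcal S_{\tau t},\qquad \mathcal A=\frac{4m_t^2(L_t-1)+2\lambda v^2}{m_h^2}-L_t+\frac32.\tag{15}
$$

### 3.3 Evolution below the electroweak scale

A double logarithm arises when a photon loop builds up $\mathcal T_{e\tau}$, which then feeds Eq. (11). For the scalar operator, a shell of Euclidean loop momenta $K$ contributes [17]

$$
\delta\mathcal T_{e\tau}=\frac{e^2}{16\pi^2}\,\mathcal S_{e\tau}\,d\ln K^2 .\tag{16}
$$

A second source is the product of $d_\tau$ with the SM interaction $-\frac1{4v^2}(\bar e\gamma_\rho\gamma_5e)(\bar\tau\gamma^\rho\gamma_5\tau)$. It has dimension seven in the low-energy theory, so dimension-six evolution misses it. It is nevertheless of the same order as Eq. (16), because $m_ed_\tau/v^2\sim e\,\mathcal S_{e\tau}$.

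The EDM vertex for an incoming photon of momentum $k$ is $\frac12d_\tau[\not\!k,\gamma^\mu]\gamma_5$. For $k\gg m_\tau$ the two orderings on the tau line sum to

$$
\Gamma_\tau^{\mu\rho}=\frac{id_\tau}{2k^2}\Big(\gamma^\rho\gamma_5\!\not\!k\,[\not\!k,\gamma^\mu]\gamma_5-[\not\!k,\gamma^\mu]\gamma_5\!\not\!k\,\gamma^\rho\gamma_5\Big)=2d_\tau\Big(\delta^\mu_\nu-\frac{k^\mu k_\nu}{k^2}\Big)\sigma^{\nu\rho}.
$$

For an on-shell electron of momentum $p$, the electron line is

$$
\Gamma^e_{\mu\rho}=-e\left[\frac{\gamma_\rho\gamma_5(2p_\mu-\not\!k\gamma_\mu)}{k^2-2p\cdot k}+\frac{(2p_\mu+\gamma_\mu\!\not\!k)\gamma_\rho\gamma_5}{k^2+2p\cdot k}\right].
$$

The term of order $p^0$ is proportional to the electron vector current and produces no dipole at this order. The term linear in $p$ is

$$
-\frac{4e}{k^2}\Big[p_\mu\gamma_\rho-\frac{p\cdot k}{k^2}\big(k_\rho\gamma_\mu+k_\mu\gamma_\rho-g_{\mu\rho}\!\not\!k\big)\Big]\gamma_5 .
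$$

We average over the directions of $k$ and use $m_e\bar u\sigma_{\nu\rho}\gamma_5u=i\bar u(p_\nu\gamma_\rho-p_\rho\gamma_\nu)\gamma_5u$:

$$
\Gamma_\tau\otimes\Gamma^e\to-\frac{8ed_\tau}{k^2}\Big(\frac34+\frac14\Big)\sigma^{\nu\rho}\otimes p_\nu\gamma_\rho\gamma_5=\frac{4em_ed_\tau}{k^2}\,\sigma^{\nu\rho}\otimes i\sigma_{\nu\rho}\gamma_5 .
$$

Including the photon propagator and the factor $-1/(4v^2)$ gives

$$
\delta\mathcal T_{e\tau}=-\frac{e\,m_ed_\tau}{16\pi^2v^2}\,d\ln K^2 .\tag{17}
$$

Electroweak symmetry provides a check. The longitudinal part of the $Z$ propagator gives half of Eq. (17) and persists for $K\gg m_Z$. Since SM-EFT has no electron–tau tensor operator, Higgs exchange must cancel this half. The Higgs–photon loop has the vertex $\frac{d_\tau}{2v}[\not\!k,\gamma^\mu]\gamma_5$, the electron line $-\frac{iem_e}{vk^2}[\not\!k,\gamma_\mu]$ and propagators $1/k^4$. It gives $+\frac{em_ed_\tau}{32\pi^2v^2}\,d\ln K^2$, as required.

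The weak dipole of the tau yields no analogous term, because its loop with two photons vanishes by charge conjugation.

Inserting Eqs. (16) and (17) into Eq. (11) and integrating from $m_\tau$ to the weak scale, we find

$$
d_e^{\rm scalar}=-6e^2\,\mathcal N\mathcal A\,L_h^2\,\mathcal S_{\tau t},\qquad d_e^{Z}=-\frac{\alpha\,m_em_\tau}{16\pi^3v^2}\,L_Z^2\,d_\tau .\tag{18}
$$

The Higgs part of the first expression reproduces the Barr–Zee double logarithm [18].

We also keep the QED light-by-light contribution. It has one more loop but is enhanced by $v^2/m_\ell^2$ [8]:

$$
d_e^{\rm QED}\simeq2.7\Big(\frac\alpha\pi\Big)^3\frac{m_e}{m_\ell}\,d_\ell .\tag{19}
$$

For the tau, $d_e^{\rm QED}=1.0\cdot10^{-11}d_\tau$, whereas $d_e^Z=-1.4\cdot10^{-11}d_\tau$ at double-logarithmic accuracy. Equation (19) alone is therefore not enough to bound a tau EDM generated above the weak scale.

## 4 Matching to the molecular scale

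### 4.1 Nucleon matrix elements

Equations (3) and (5) contain $P_{\ell q}(\bar\ell i\gamma_5\ell)(\bar qq)$. For up-type quarks $P_{\ell q}=(X_{\ell q}+Y_{\ell q})/4$, and for down-type quarks $P_{\ell q}=W_{\ell q}$. At the nucleon level,

$$
\mathcal L=P_{\ell N}\,(\bar\ell i\gamma_5\ell)\,\bar NN,\qquad P_{\ell N}=\sum_qP_{\ell q}\langle N|\bar qq|N\rangle .\tag{20}
$$

Each product is invariant under QCD evolution, so we evaluate it at $\mu=M$ with the input of Table 1. Electroweak running and two-nucleon currents are neglected.

| $q$ | $\sigma$ term (MeV) | range (MeV) | mass at 1 TeV | $\langle N\vert\bar qq\vert N\rangle$ |
|---|---|---|---|---|
| $u,d$ | 59 | 40–63 | $m_u+m_d=3.3$ MeV | 18 |
| $s$ | 41 | 30–52 | 45 MeV | 0.91 |
| $c$ | 70 | 60–80 | 0.53 GeV | 0.132 |
| $b$ | 70 | 60–80 | 2.4 GeV | 0.029 |

**Table 1.** Isospin-averaged scalar charges. The light-quark $\sigma$ terms are those used in Ref. [2], with the first range widened to cover lower lattice results. The heavy-quark ranges contain the trace-anomaly value $\frac2{27}(m_N-\sigma_{\pi N}-\sigma_s)=62$ MeV and its perturbative corrections [19].

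The trace anomaly fixes both the sign and the size of the charm scalar charge. No such relation holds for the tensor charge that enters hadronic EDMs.

### 4.2 Integrating out the heavy lepton

The nucleus acts as a source $P_{\ell N}\bar NN$ of small momentum $q$. The lepton triangle connects it to photons $(k,\mu)$ and $(q-k,\nu)$. To first order in $q$, the standard pseudoscalar triangle for a unit source is

$$
-\frac{i\alpha}{\pi m_\ell}\,\epsilon^{\rho\mu\sigma\nu}k_\rho q_\sigma\,f(-k^2),\qquad f(K^2)=\int_0^1\frac{m_\ell^2\,dz}{m_\ell^2+z(1-z)K^2}.\tag{21}
$$

Its normalization corresponds to $\langle\bar\ell i\gamma_5\ell\rangle=-\frac{\alpha}{\pi m_\ell}\mathbf E\cdot\mathbf B$, as the axial anomaly requires. Attaching both photons to a free electron gives

$$
i\mathcal M=\frac{\alpha e^2}{\pi m_\ell}\int\!\frac{d^4k}{(2\pi)^4}\,f(-k^2)\,\frac{\epsilon^{\rho\mu\sigma\nu}k_\rho q_\sigma\,\bar u'\gamma_\nu(2p_\mu+\not\!k\gamma_\mu)u}{k^4\,(k^2+2p\cdot k)} .\tag{22}
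$$

The integral converges in four dimensions. The $p_\mu$ term vanishes at this order because $\bar u\gamma_\nu u\propto p_\nu$. The remaining numerator is $2i\,\bar u'(k^2\!\not\!q-k\cdot q\not\!k)\gamma_5u$.

At this order $p\cdot q=0$, so averaging over the directions of $\mathbf k$ in the electron rest frame replaces $k\cdot q\not\!k$ by $-\frac13\mathbf k^2\!\not\!q$. We then use $\bar u'\!\not\!q\gamma_5u=2m_e\bar u'\gamma_5u$ and rotate to $k_0=iK\cos\chi$. The result is $\mathcal M=r_\ell\,\bar u'i\gamma_5u$, with

$$
r_\ell=\frac{\alpha^2}{\pi^2}\frac{m_e}{m_\ell}\int_0^\infty\!dK^2f(K^2)\left\langle\frac{1-\frac13\sin^2\chi}{K^2+4m_e^2\cos^2\chi}\right\rangle,\tag{23}
$$

where $\langle\cdots\rangle=\frac2\pi\int_0^\pi d\chi\,\sin^2\chi\,(\cdots)$.

For $m_e\ll m_\ell$, the $K^2$ integral at fixed $z$ and $\chi$ gives $\ln\frac{m_\ell^2}{4z(1-z)m_e^2\cos^2\chi}$. The remaining integrals are

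$$
\int_0^1\!dz\ln[z(1-z)]=-2,\qquad\big\langle1-\tfrac13\sin^2\chi\big\rangle=\tfrac34,\qquad\big\langle(1-\tfrac13\sin^2\chi)\ln(4\cos^2\chi)\big\rangle=-\tfrac58 .
$$

The last one follows from $\ln(4\cos^2\chi)=2\cos2\chi-\cos4\chi+\dots$, since higher harmonics integrate to zero. Thus

$$
\frac{G_F}{\sqrt2}C_S=\sum_{\ell=\mu,\tau}r_\ell P_{\ell N},\qquad r_\ell=\frac{3\alpha^2}{2\pi^2}\frac{m_e}{m_\ell}\,I_\ell,\qquad I_\ell^{\rm free}=\ln\frac{m_\ell}{m_e}+\frac{17}{12}.\tag{24}
$$

The loop integral itself is known from quark-loop models of $\pi^0\to e^+e^-$ [20]. Its logarithm amounts to $\mathbf E\cdot\mathbf B\to-\frac{3\alpha m_e}{2\pi}\ln\frac{m_\ell}{m_e}\,\bar ei\gamma_5e$, which agrees in sign and size with Refs. [6,7].

### 4.3 The Coulomb field of the nucleus

One of the two photons could instead be the static field of the nucleus. This contribution vanishes for the spin-zero nucleus $^{180}$Hf: the source times the radial electric field is a gradient, and $\nabla\cdot\mathbf B=0$.

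The Coulomb field does matter through the electron wave functions. Two-photon exchange is not pointlike on the scale of the nuclear radius $R$, as also noted in Ref. [21]. We include this effect at leading-logarithmic accuracy.

For $R\ll r\ll1/m_e$, the $s_{1/2}$ and $p_{1/2}$ Dirac functions scale as $r^{-\varepsilon/2}$, with $\varepsilon=2-2\sqrt{1-Z^2\alpha^2}$. Photons of virtuality $K<1/R$ produce an interaction of range $1/K$. Its matrix element is smaller by $(KR)^\varepsilon$ than that of an interaction confined to the nucleus, which defines $C_S$. Hence $I_\ell=I_\ell^{\rm free}-\Delta$, where

$$
\Delta=\int_{m_e}^{1/R}\frac{dK}K\big[1-(KR)^\varepsilon\big]=\ln\frac1{m_eR}-\frac{1-(m_eR)^\varepsilon}{\varepsilon}.\tag{25}
$$

For $Z=72$ and $R=6.8$ fm, $\varepsilon=0.30$ and $\Delta=1.7$. We have not computed the subleading Coulomb corrections, and assign a 100% uncertainty to $\Delta$. This gives

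$$
I_\mu=5.1\pm1.7,\qquad I_\tau=7.9\pm1.7,
$$

with central values $r_\mu=2.0\cdot10^{-7}$ and $r_\tau=1.8\cdot10^{-8}$. Equation (6) then yields

$$
d^{\rm eq}=\big(216\,P_{\mu N}+20\,P_{\tau N}\big)\,{\rm TeV}^2\times10^{-30}\,e\,{\rm cm}.\tag{26}
$$

One-loop SM-EFT evolution also converts a heavy-lepton scalar operator into an electron one, as in the last entry of Eq. (7). Its strength, $2y_ey_\ell\ln(M/m_h)/(16\pi^2)$, is about 4000 times smaller than $r_\mu$ and 20 times smaller than $r_\tau$.

## 5 Constraints on the couplings

We set $M=1$ TeV and adopt the two strategies of Ref. [2]. "Central" limits use central values. "R-fit" limits minimize the signal over all stated ranges at once. The ranges assigned to uncomputed corrections are estimates, not rigorous bounds.

### 5.1 Individual couplings of $R_2$ and $S_1$

**Muon–charm.** The muon EDM contributes in addition to Eq. (26). Equation (12), with the QCD evolution of Ref. [2], gives

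$$
d_\mu=(-2.6\,\bar X_{\mu c}+2.3\,\bar Y_{\mu c})\cdot10^{-21}\,e\,{\rm cm}.
$$

For thorium, Ref. [6] finds $C_S=3.1\cdot10^{-10}\,d_\mu/(10^{-20}e\,{\rm cm})$, scaling as $Z^2A^{-4/3}$. Rescaling to hafnium and adding Eq. (19) gives $d^{\rm eq}=4.1\cdot10^{-10}d_\mu$. We vary this term by 50%. The charm-EDM contribution of Ref. [7] is about 1% of the total and is dropped. Altogether,

$$
d^{\rm eq}=\big[(7.1-1.1)\,\bar X_{\mu c}+(7.1+1.0)\,\bar Y_{\mu c}\big]\cdot10^{-30}\,e\,{\rm cm}.\tag{27}
$$

The first entry in each bracket is the new scalar term. Its minimum over the ranges of $I_\mu$ and the charm $\sigma$ term is 4.1, so the dipole term cannot cancel it.

**Tau–top.** We use $g^2=0.42$, $g'^2=0.13$, $\alpha=1/137$, and a running top mass of 155 GeV, appropriate between $m_t$ and $M$. Then

$$
\begin{gathered}
L_t=3.73,\qquad L_h=8.51,\qquad L_Z=7.88,\qquad \mathcal A=14.5+7.7\lambda,\\
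\mathcal N/M^2=2.33\cdot10^{-32}\,e\,{\rm cm},\qquad d_\tau=(-1.35\,\bar X_{\tau t}+0.77\,\bar Y_{\tau t})\cdot10^{-19}\,e\,{\rm cm}.
\end{gathered}
$$

The contributions to $d_e$ are listed in Table 2, while $C_S$ is negligible. A shift of $\pm10$ GeV in $m_t$ changes the scalar term by 17%, and we allow 25%. To represent the missing subleading logarithms we vary the other two electroweak terms by 100%.

| Contribution | $\bar X_{\tau t}$ | $\bar Y_{\tau t}$ | range |
|---|---|---|---|
| $d_e^{\rm scalar}$, Eq. (18) | $-6.72-3.6\lambda$ | $-6.72-3.6\lambda$ | 25% |
| $d_e^{Z}$, Eq. (18) | $+1.84$ | $-1.05$ | 100% |
| $d_e^{\rm UV}$, Eq. (10) | $-1.37$ | $+0.99$ | 100% |
| $d_e^{\rm QED}$, Eq. (19) | $-1.31$ | $+0.75$ | fixed |
| Sum at $\lambda=0$ | $-7.6$ | $-6.0$ | |

**Table 2.** Electron EDM per unit coupling, in $10^{-30}\,e$ cm.

Table 3 compares the resulting limits with earlier ones.

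| | Ref. [2], Central | Ref. [2], R-fit | Lepton EDM only | **Central** | **R-fit** |
|---|---|---|---|---|---|
| $\bar X_{\mu c}$ | 0.5 (3) | 60 | 3.8 | **0.7** | **1.7** |
| $\bar Y_{\mu c}$ | similar | similar | 4.3 | **0.5** | **0.9** |
| $\bar X_{\tau t}$ | 200 | 300 | 3.1 | **0.5** | **1.5** |
| $\bar Y_{\tau t}$ | similar | similar | 5.5 | **0.7** | **1.8** |

**Table 3.** Upper limits on the magnitudes of the couplings for $M=1$ TeV and $\lambda=0$. "Lepton EDM only" combines the central results of Refs. [6,8] with Eq. (6). The value in parentheses omits the charm tensor charge.

The last three columns use the same measurement, so the gain of six to eight in the central limits comes entirely from the contributions computed here.

The earlier value $\bar X_{\mu c}<0.5$ relies on an assumed charm tensor charge and does not survive the R-fit. The later bound $|d_c|<6\cdot10^{-22}\,e$ cm [7] corresponds to $|\bar X_{\mu c}|\lesssim4$, and the direct limit $|d_\mu|<1.1\cdot10^{-19}\,e$ cm [4] to about 40.

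The tau–top limits tighten for $\lambda>0$. They weaken for $\lambda<0$, and the central signal vanishes near $\lambda=-2$. At $\lambda=0$ the central limits imply $|d_\tau|\lesssim7\cdot10^{-20}\,e$ cm from these couplings.

We do not improve the limits on the other two lepton–quark couplings without a first-generation fermion. For $\bar X_{\mu t}$ the muon EDM dominates and already gives 0.07. For $\bar X_{\tau c}$, which is relevant to $R_{D^{(*)}}$, Eq. (26) gives only $0.7\cdot10^{-30}\,e$ cm per unit coupling.

### 5.2 Two couplings at once

Reference [2] found an approximate free direction in the $\bar X_{\mu u}$–$\bar X_{\mu c}$ plane. With the present neutron limit [22], the neutron constraint of that analysis becomes

$$
|\bar X_{\mu u}+\eta\bar X_{\mu c}|<5\cdot10^{-4}.
$$

Its single-coupling limits imply $|\eta|\le2\cdot10^{-3}$ if the charm tensor charge obeys $|g_T^c|\le4\cdot10^{-4}$, as lattice results suggest [23].

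For central input, Eqs. (26) and (27) add the condition

$$
|970\,\bar X_{\mu u}+6.0\,\bar X_{\mu c}|<4.1,
$$

where we keep only the scalar operator for the up quark. The triangle inequality then gives

$$
|\bar X_{\mu c}|<\frac{4.1+0.5}{6.0-970|\eta|}<1.2,\qquad|\bar X_{\mu u}|<3\cdot10^{-3}.\tag{28}
$$

Under these assumptions, existing data close the free direction.

### 5.3 Vector leptoquarks

Equation (26) applies to any source of the interaction in Eq. (20). It gives the central limits

$$
|P_{\mu N}|<0.019\ {\rm TeV}^{-2},\qquad|P_{\tau N}|<0.21\ {\rm TeV}^{-2}.
$$

Table 4 shows the consequences for Eq. (5).

| | $\bar W_{\mu d}$ | $\bar W_{\mu s}$ | $\bar W_{\mu b}$ | $\bar W_{\tau d}$ | $\bar W_{\tau s}$ | $\bar W_{\tau b}$ |
|---|---|---|---|---|---|---|
| Central | $1.1\cdot10^{-3}$ | 0.021 | 0.65 | 0.011 | 0.23 | 7 |
| R-fit | $2.4\cdot10^{-3}$ | 0.043 | 1.1 | 0.022 | 0.39 | 10 |

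**Table 4.** Limits on tree-level vector-leptoquark exchange for $M=1$ TeV.

The first entry means $|{\rm Im}\,C_{ledq}^{\mu\mu dd}|<(22\ {\rm TeV})^{-2}$. In a complete model the one-loop dipoles [13] must be added, and they can give stronger limits, especially for the tau.

## 6 Conclusions

We have shown that the scalar four-fermion operator dominates the paramagnetic signal of the muon–charm and tau–top couplings of scalar leptoquarks, barring a large negative portal coupling in the latter case. At 1 TeV, HfF$^+$ limits these couplings to 0.5–0.7, or to 0.9–1.8 when all theoretical ranges are varied. The two-photon mechanism also removes a free direction left by hadronic EDMs and constrains operators that do not mix into dipoles at one loop. The $Z$-exchange term in Eq. (18) should be included whenever the electron EDM is used to bound a tau EDM of short-distance origin.

Two parts of the calculation have only logarithmic accuracy: the Coulomb correction to $C_S$ and the three-loop electron EDM. A bound-state evaluation of the first and a full evaluation of the second would narrow the gap between the Central and R-fit limits.

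Our comparison is among EDM constraints. CP-even collider and flavor data bound the moduli of the same couplings, and can be comparable or stronger near 1 TeV. The limits derived here are linear in the CP-odd couplings and will improve in proportion to the sensitivity of molecular experiments.
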